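\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathcal H}
\newcommand{\corr}[2]{\langle\sigma_{#1}\bar\sigma_{#2}\rangle}
\DeclareMathOperator{\dv}{div}

\title[A finite-volume proof of phase transition in the XY model]
{A finite-volume proof of phase transition\\ in the planar XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the Berezinskii--Kosterlitz--Thouless transition in the XY model on $\ZZ^2$, in the sharp form due to van Engelenburg and Lis. The low-temperature estimate is obtained inside a finite square. Reflecting part of the dual height function bounds spin correlations from below by connection probabilities in a percolation model, and by symmetry this percolation crosses the square with probability at least $1/2$. No delocalisation theorem, FKG inequality or multi-scale analysis is used.
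\end{abstract}

\maketitle

\section{Introduction and main result}

Consider a finite graph $G=(V,E)$ with coupling constants $J_e\geq0$. The \emph{XY model} on $G$ assigns to each vertex a spin $\sigma_v=e^{i\theta_v}$, and the angles have law proportional to
\begin{equation}\label{eq:xy}
\exp\Big(\sum_{vv'\in E}J_{vv'}\cos(\theta_v-\theta_{v'})\Big)\,d\theta ,
\end{equation}
where $d\theta$ is the uniform probability measure on $(\mathbb R/2\pi\ZZ)^V$. We denote expectations by $\langle\cdot\rangle_{G,J}$, or by $\langle\cdot\rangle_{G,\beta}$ when all couplings equal the inverse temperature $\beta$. By the Ginibre inequality (Lemma~\ref{lem:gin}), the \emph{two-point function} $\corr ab_{G,J}=\langle\cos(\theta_a-\theta_b)\rangle_{G,J}$ is nonnegative and nondecreasing in $J$. Hence the limit
\[
\corr ab_{\ZZ^2,\beta}=\lim_{G\nearrow\ZZ^2}\corr ab_{G,\beta}
\]
exists and has the symmetries of the lattice. We abbreviate $g_\beta(v)=\corr 0v_{\ZZ^2,\beta}$.

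In two dimensions the model does not order at any positive temperature~\cite{MW,McS}. Berezinskii~\cite{Ber}, and Kosterlitz and Thouless~\cite{KT} predicted that it has a phase transition nonetheless, at which the decay of $g_\beta$ changes from exponential to polynomial. Fr\"ohlich and Spencer~\cite{FS} proved polynomial decay at low temperatures by a multi-scale expansion. The following sharp statement is the main theorem of van Engelenburg and Lis~\cite{vEL}, and our aim is to give a simpler proof of it.

\begin{theorem}[Berezinskii--Kosterlitz--Thouless transition]\label{thm:main}
There is $\beta_c\in(0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item If $\beta<\beta_c$, then for some $c=c(\beta)>0$ and all $v,v'\in\ZZ^2$,
\[
\corr v{v'}_{\ZZ^2,\beta}\leq e^{-c|v-v'|}.
\]
\item If $\beta\geq\beta_c$, then for all distinct $v,v'\in\ZZ^2$,
\[
\corr v{v'}_{\ZZ^2,\beta}\geq\frac1{8|v-v'|}.
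\]
\end{enumerate}
\end{theorem}

We prove (i) for the $\ell^1$ norm and (ii) for the $\ell^\infty$ norm, so $|\cdot|$ may be either of these or the Euclidean norm.

The difficulty of the theorem is the claim $\beta_c<\infty$. The proofs known to us that avoid multi-scale analysis~\cite{vEL,AHPS,vEL2,LamBij} all deduce it from delocalisation of the dual height function, which is a theorem of Lammers~\cite{Lam}. That theorem concerns infinite-volume Gibbs measures. It rests on the FKG inequality and on Sheffield's results~\cite{She} on extremality of ergodic measures and non-coexistence of infinite clusters. One must then show that finite-volume height fluctuations diverge, and transfer this information to the spins. The transfer is made with loops in~\cite{vEL}, with level lines in~\cite{AHPS}, and most directly with a covariance identity in~\cite{vEL2}.

We replace this whole chain, delocalisation included, by two observations about a finite triangulated square.
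\begin{itemize}
\item There is a random set of edges along which the heights can be reflected, $h\mapsto1-h$, at no cost. The correlation of two boundary spins is at least the probability that this set connects them (Lemma~\ref{lem:reflect}).
\item At low temperature, either this set crosses the square horizontally, or its counterpart for $h\mapsto-1-h$ crosses it vertically. The two sets have the same law (Proposition~\ref{prop:cross}).
\end{itemize}
Thus the correlations between opposite sides of a square of any size add up to at least one, which excludes exponential decay.

To our knowledge this direct argument is new, but its ingredients have a history. Cluster reflections of height functions go back to Evertz et al.~\cite{Evertz} and were developed in~\cite{She,CAP,LO,LamDich}. A lower bound on spin correlations by level-line connections, close in spirit to Lemma~\ref{lem:reflect}, is proved in~\cite{AHPS}. The use of the levels $\pm\frac12$ on a cubic dual graph, together with condition~\eqref{eq:half} below, is the key idea of Lammers~\cite{Lam}. A similar coupling of two percolations is used by Glazman and Lammers~\cite{GL}. The comparison with a triangulation (Lemma~\ref{lem:compare}) and the sharpness argument (Section~\ref{sec:sharp}) are taken from~\cite{vEL}. Like~\cite{vEL}, and unlike~\cite{FS}, we do not obtain a decay exponent that vanishes as $\beta\to\infty$.

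The plan of the paper is the following.
\begin{itemize}
\item In Section~\ref{sec:dual} we pass to a triangulated square and express boundary correlations through the dual height function.
\item In Section~\ref{sec:reflect} we define the percolation and carry out the reflection.
\item In Section~\ref{sec:cross} we prove the crossing estimate.
\item In Section~\ref{sec:sharp} we deduce Theorem~\ref{thm:main}.
\item In Appendix~\ref{sec:app} we state the three classical correlation inequalities that we use. We include their proofs, so that the paper relies on no outside result.
\end{itemize}

\section{The height function on a triangulated square}\label{sec:dual}

Fix $\beta>0$ and $n\geq1$. Let $Q_n$ be the grid on $\{0,\dots,n\}^2$ with the diagonal from $x$ to $x+(1,1)$ added in each unit square. We write $L,R,T,B$ for its left, right, top and bottom sides, corners included. Let $G_n$ be obtained from $Q_n$ by placing a new vertex in the middle of each diagonal.

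\begin{lemma}\label{lem:compare}
For all vertices $a,b$ of $Q_n$, we have $\corr ab_{G_n,\beta/2}\leq\corr ab_{\ZZ^2,\beta}$.
\end{lemma}

\begin{proof}
In each unit square, join the new vertex to the bottom right corner by an edge with coupling $K$. By the Ginibre inequality, the two-point function does not decrease as $K$ goes from $0$ to $\infty$. In the limit the two joined spins coincide, and the halves of the diagonal become second copies of the bottom and right edges of the unit square. The result is an XY model on the grid with all couplings at most $\beta$, and we apply the Ginibre inequality once more.
\end{proof}

To dualise the model on $G_n$ we use the Fourier series
\[
e^{t\cos\theta}=\sum_{k\in\ZZ}I_k(t)e^{ik\theta},\qquad
I_k(t)=\sum_{j\geq0}\frac{(t/2)^{2j+|k|}}{j!\,(j+|k|)!}.
\]
Integrating out the spin in the middle of a diagonal convolves two such series. Each edge $e=vv'$ of $Q_n$ then contributes the factor $\sum_k w_e(k)e^{ik(\theta_{v'}-\theta_v)}$ to the density of the remaining spins, where
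\[
w_e(k)=\begin{cases}I_k(\beta/2)^2&\text{if $e$ is a diagonal,}\\ I_k(\beta/2)&\text{otherwise.}\end{cases}
\]
These weights are positive, even and summable. We need two more properties.

\begin{lemma}\label{lem:weights}
The weight $w_e(k)$ is nonincreasing in $|k|$. If $\beta\geq10$, then
\begin{equation}\label{eq:half}
w_e(1)\geq\tfrac12w_e(0)\qquad\text{for every edge $e$.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a trigonometric polynomial has coefficients $c_k=c_{-k}$ with $d_k:=c_k-c_{k+1}\geq0$ for $k\geq0$. Multiplication by $1+2\varepsilon\cos\theta$ replaces $d_0$ by $(1-\varepsilon)d_0+\varepsilon d_1$, and $d_k$ by $d_k+\varepsilon(d_{k-1}+d_{k+1})$ for $k\geq1$. It therefore preserves this property if $0\leq\varepsilon\leq1$. Since $(1+\frac tN\cos\theta)^N\to e^{t\cos\theta}$ uniformly, the first claim follows.

The series for $I_k$ gives $I_0(t)=I_2(t)+\frac2tI_1(t)\leq(1+\frac2t)I_1(t)$. For $t\geq5$ we get $I_1(t)/I_0(t)\geq\frac57$, and $(\frac57)^2>\frac12$.
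\end{proof}

Draw disjoint rays to infinity outside the square, one from each boundary vertex (see Figure~\ref{fig}). They divide the exterior into \emph{outer faces}, one for each boundary edge. By a \emph{face} we mean a triangle of $Q_n$ or an outer face. The rays do not count as edges, and we write $u_e,u'_e$ for the two faces separated by an edge $e$ of $Q_n$.

\begin{definition}[Height functions]
A \emph{height function} is an integer-valued function $h$ on the faces. Its weight is
\[
W(h)=\prod_{e}w_e\big(h(u_e)-h(u'_e)\big).
\]
Let $\HH_0$ be the set of height functions that vanish on all outer faces. For distinct boundary vertices $a,b$, let $\HH_{a,b}$ be the set of those equal to $1$ on the outer faces along the clockwise arc from $a$ to $b$, and to $0$ on the other outer faces. The total weights of these sets are denoted by $Z_0$ and $Z_{a,b}$.
\end{definition}

The next identity is the boundary case of the classical Kadanoff--Ceva duality~\cite{KC} (see also~\cite[Section~3]{DL}).

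\begin{lemma}\label{lem:dual}
For distinct boundary vertices $a,b$, we have $\corr ab_{G_n,\beta/2}=Z_{a,b}/Z_0$.
\end{lemma}

\begin{proof}
A \emph{flow} is an antisymmetric integer-valued function $f$ on the directed edges of $Q_n$, and $\dv f(v)$ is its net outflow at $v$. Multiplying out the Fourier series and integrating over the angles gives
\[
\corr ab_{G_n,\beta/2}=\frac{\sum_{f:\,\dv f=\delta_a-\delta_b}\prod_ew_e(f_e)}{\sum_{f:\,\dv f=0}\prod_ew_e(f_e)}.
\]
Given a height function, send along each directed edge and ray the height on its left minus the height on its right. This flow is conserved at every vertex. Conversely, by planarity, every conserved flow on the edges and rays comes from a height function, unique up to an additive constant. Up to this constant, $h\in\HH_0$ means that the rays carry nothing, and $h\in\HH_{a,b}$ means that they carry only one unit into $a$ and one unit out of $b$. Hence the denominator is $Z_0$ and the numerator is $Z_{a,b}$.
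\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!12] (-1,1)--(1,1)--(2,2)--(4,2)--(4,4)--(-1,4)--cycle;
\draw (0,0) grid (3,3);
\foreach \x in {0,1,2}{\foreach \y in {0,1,2}{\draw (\x,\y)--++(1,1);}}
\foreach \k in {1,2}{\draw[dashed] (\k,0)--(\k,-1) (\k,3)--(\k,4) (0,\k)--(-1,\k) (3,\k)--(4,\k);}
\draw[dashed] (0,0)--(-1,-1) (3,0)--(4,-1) (0,3)--(-1,4) (3,3)--(4,4);
\draw[line width=2pt] (0,1)--(1,1)--(2,2)--(3,2);
\node[below left] at (0,1) {$a$};
\node[below right] at (3,2) {$b$};
\end{tikzpicture}
\caption{The graph $Q_3$ with its rays, and an open path from $a$ to $b$. In Lemma~\ref{lem:reflect}, $h$ is replaced by $1-h$ on the shaded faces.}
\label{fig}
\end{figure}

\section{Percolation representation and height reflection}\label{sec:reflect}

We compare $Z_{a,b}$ with $Z_0$ by reflecting some of the heights about the level $\frac12$. For a height function $h$ and an edge $e$, put
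\[
s_e(h)=w_e\big(h(u_e)-h(u_e')\big),\qquad r_e(h)=w_e\big(h(u_e)+h(u_e')-1\big).
\]
Since $w_e$ is even, replacing $h$ by $1-h$ on both faces of $e$ leaves $s_e$ and $r_e$ unchanged. Doing so on exactly one of the two faces exchanges them.

\begin{definition}[Open edges]
For a height function $h$ and a set $\omega$ of edges of $Q_n$, called \emph{open}, let
\[
\lambda(h,\omega)=\prod_{e\in\omega}\min\{s_e(h),r_e(h)\}\prod_{e\notin\omega}\max\{s_e(h)-r_e(h),0\}.
\]
Then $\sum_\omega\lambda(h,\omega)=W(h)$, so $\PP=\lambda/Z_0$ is a probability measure on pairs $(h,\omega)$ with $h\in\HH_0$.
\end{definition}

We write $a\leftrightarrow b$ if $a$ and $b$ are joined by a path of open edges, and likewise for sets of vertices.

\begin{lemma}\label{lem:reflect}
For distinct boundary vertices $a,b$, we have $\PP(a\leftrightarrow b)\leq\corr ab_{G_n,\beta/2}$.
\end{lemma}

\begin{proof}
Fix $\omega$ in which $a\leftrightarrow b$, and choose a self-avoiding open path $\gamma$ from $a$ to $b$. Together with the rays at $a$ and $b$, it divides the plane into two regions. One of them, say $D$, contains the outer faces along the clockwise arc from $a$ to $b$, and no other outer face. Let $h'$ be equal to $1-h$ in $D$ and to $h$ elsewhere. Then $h\mapsto h'$ is a bijection from $\HH_0$ to $\HH_{a,b}$.

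For an edge outside $\gamma$, either both faces are reflected or neither is, so $s_e$ and $r_e$ do not change. For an edge of $\gamma$ they are exchanged, but this edge is open and contributes only their minimum. Hence $\lambda(h',\omega)=\lambda(h,\omega)$, and
\[
Z_0\,\PP(a\leftrightarrow b)=\sum_{\omega:\,a\leftrightarrow b}\ \sum_{h'\in\HH_{a,b}}\lambda(h',\omega)\leq Z_{a,b}.
\]
Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\begin{remark}
Equality holds, although we do not need it. For $h'\in\HH_{a,b}$, the edges separating $\{h'\geq1\}$ from $\{h'\leq0\}$ contain a path from $a$ to $b$, and they are forced to be open by observation (a) in the next section.
\end{remark}

\section{A crossing estimate rules out exponential decay}\label{sec:cross}

The following proposition is the only place where the triangulation and the low temperature play a role.

\begin{proposition}\label{prop:cross}
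If \eqref{eq:half} holds, then $\PP(L\leftrightarrow R)+\PP(T\leftrightarrow B)\geq1$.
\end{proposition}

We first record what this means for the spins.

\begin{corollary}\label{cor:slow}
If $\beta\geq10$, then for all $n\geq1$,
\[
\max_{\|v\|_\infty=n}g_\beta(v)\geq\frac1{2(n+1)^2}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:weights}, Proposition~\ref{prop:cross} and a union bound, one of the $2(n+1)^2$ pairs $(a,b)$ in $L\times R$ or $T\times B$ satisfies $\PP(a\leftrightarrow b)\geq1/(2(n+1)^2)$. Every such pair has $\|a-b\|_\infty=n$. Now apply Lemmas~\ref{lem:reflect} and~\ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Given $h$, the edges are open independently, with probabilities $p_e(h)=\min\{1,r_e(h)/s_e(h)\}$. We make two observations.
\begin{enumerate}[(a)]
\item If $e$ separates heights $k\geq1$ and $l\leq0$, then $p_e(h)=1$. Indeed, $|k+l-1|\leq k-l$, and $w_e$ is nonincreasing in the absolute value of its argument.
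\item If both faces of $e$ have height $0$, then $p_e(h)=w_e(1)/w_e(0)\geq\frac12$.
\end{enumerate}
Sample $h\in\HH_0$ with probability $W(h)/Z_0$. Take independent uniform variables $U_e\in(0,1)$, independent of $h$, and set
\[
\omega^+=\{e:U_e\leq p_e(h)\},\qquad\omega^-=\{e:1-U_e\leq p_e(-h)\}.
\]
Since $-h$ has the same law as $h$, both sets are distributed as $\omega$ under $\PP$. It is therefore enough to show that $\omega^+$ connects $L$ to $R$ or $\omega^-$ connects $T$ to $B$. Suppose that neither happens.

By planar duality, there is then a dual path $\pi^+$ through distinct triangles that enters the square through $T$, leaves it through $B$, and crosses no edge of $\omega^+$. (Mark the edges that have exactly one endpoint connected to $L$ in $\omega^+$. They are not in $\omega^+$. Every triangle has zero or two marked sides, so dual paths across marked edges pair up the marked boundary edges. There are none of these on $L$ or $R$, and an odd number on $T$.) The path $\pi^+$ starts in an outer face, where $h=0$. By (a) it can never step to a positive height, so $h\leq0$ along $\pi^+$.

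In the same way, there is a dual path $\pi^-$ from the left side to the right side that crosses no edge of $\omega^-$, and $h\geq0$ along $\pi^-$.

The two paths cross the square in different directions, so they visit a common triangle. Each of them crosses two of its three sides, and hence both cross some edge $e$. This edge is in neither $\omega^+$ nor $\omega^-$, and both of its faces have height $0$. By (b) we get $U_e>\frac12$ and $1-U_e>\frac12$, which is a contradiction.
\end{proof}

\section{Sharpness and the power-law lower bound}\label{sec:sharp}

It remains to turn Corollary~\ref{cor:slow} into Theorem~\ref{thm:main}. Here we follow~\cite{vEL}, where the finite-size criterion of~\cite{Lieb,Riv} is used in the manner of~\cite{DCT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation invariance it suffices to bound $g_\beta$. Let $\Lambda_n$ be the subgraph of $\ZZ^2$ induced by $\{z:\|z\|_1\leq2n\}$, and let $S_n=\{z:\|z\|_1=2n\}$, so that $|S_n|=8n$. Define
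\[
\varphi_n(\beta)=\sum_{z\in S_n}\corr0z_{\Lambda_n,\beta},\qquad
\mathcal B=\{\beta\geq0:\varphi_n(\beta)\geq1\text{ for all }n\geq1\}.
\]

Let $\beta>0$ lie outside $\mathcal B$, and fix $n$ with $\varphi_n(\beta)<1$. For $\|v\|_1\geq2n$, the Lieb--Rivasseau inequality (Lemma~\ref{lem:LR} with $H=\Lambda_n$, $S=S_n$ and $G\nearrow\ZZ^2$) gives
\[
g_\beta(v)\leq\varphi_n(\beta)\max_{z\in S_n}g_\beta(v-z).
\]
By induction, $g_\beta(v)\leq\varphi_n(\beta)^k$ whenever $\|v\|_1\geq2nk$. To treat short distances, note that in any finite volume the density of $\theta_0$ given the other angles is at least $e^{-8\beta}$. Integrating $1-\cos(\theta_0-\theta_v)$ against it shows that $1-g_\beta(v)\geq e^{-8\beta}$ for $v\neq0$. With $\rho=\max\{\varphi_n(\beta),1-e^{-8\beta}\}<1$ we obtain, for $v\neq0$,
\begin{equation}\label{eq:exp}
g_\beta(v)\leq\rho^{\max\{1,\lfloor\|v\|_1/(2n)\rfloor\}}\leq\rho^{\|v\|_1/(4n)}.
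\end{equation}

By Corollary~\ref{cor:slow}, this is impossible for $\beta\geq10$, and so $10\in\mathcal B$. Each $\varphi_n$ is continuous, nondecreasing and zero at $\beta=0$. Therefore $\mathcal B=[\beta_c,\infty)$ for some $0<\beta_c\leq10$, and \eqref{eq:exp} proves (i).

Now let $\beta\geq\beta_c$ and $\|v\|_\infty=n\geq1$. Up to lattice symmetries, $v$ has the form $(k,n)$ and each $z\in S_n$ has the form $(n+l,n-l)$, with $0\leq k,l\leq n$. The Messager--Miracle-Sol\'e inequality (Lemma~\ref{lem:MMS}) thus gives $g_\beta(z)\leq g_\beta(n,n)\leq g_\beta(v)$. Together with the Ginibre inequality, this yields
\[
1\leq\varphi_n(\beta)\leq\sum_{z\in S_n}g_\beta(z)\leq8n\,g_\beta(v),
\]
which is (ii).
\end{proof}

\appendix
\section{Classical correlation inequalities}\label{sec:app}

Nothing in this appendix is new. The first two proofs use Ginibre's substitution $(\theta,\theta')=(\alpha-\eta,\alpha+\eta)$. It is a surjective homomorphism of the torus, and so it preserves the uniform measure. The third proof is a compressed form of the path switching in the appendix to the arXiv version of~\cite{vEL}.

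\begin{lemma}[Ginibre inequality~\cite{Gin}]\label{lem:gin}
If $G$ is finite and $J_e\geq J'_e\geq0$ for all $e$, then $\corr ab_{G,J}\geq\corr ab_{G,J'}\geq0$.
\end{lemma}

\begin{proof}
Take independent configurations $\theta$ and $\theta'$ with couplings $J$ and $J'$, and substitute at each vertex. Write $\alpha_{vv'}=\alpha_v-\alpha_{v'}$, and similarly for $\eta$. The difference of the two correlations is a positive multiple of
\[
\iint\sin\alpha_{ab}\sin\eta_{ab}\,\exp\Big(\sum_e\big[(J_e+J_e')\cos\alpha_e\cos\eta_e+(J_e-J_e')\sin\alpha_e\sin\eta_e\big]\Big)\,d\alpha\,d\eta .
\]
Expanding the exponential gives a combination, with nonnegative coefficients, of terms $\iint F(\alpha)F(\eta)\,d\alpha\,d\eta\geq0$ with $F$ real. The second inequality follows by comparing $J'$ with zero couplings.
\end{proof}

\begin{lemma}[Messager--Miracle-Sol\'e inequality~\cite{MMS}]\label{lem:MMS}
We have $g_\beta(x+1,y)\leq g_\beta(x,y)$ if $x\geq0$, and $g_\beta(x+1,y-1)\leq g_\beta(x,y)$ if $x\geq y$.
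\end{lemma}

\begin{proof}
Let $b=(x,y)$, and let $\tau$ be the reflection in the line $\{z_1=x+\frac12\}$ in the first case and $\{z_1-z_2=x-y+1\}$ in the second. Then $0$ and $b$ lie strictly on the same side of the line. It suffices to prove $\corr0b\geq\corr0{\tau b}$ on every finite $\tau$-invariant subgraph of $\ZZ^2$ that contains them.

For $v$ strictly on the side of $0$, substitute $(\theta_v,\theta_{\tau v})=(\alpha_v-\eta_v,\alpha_v+\eta_v)$. For $v$ on the line, put $\alpha_v=\theta_v$ and $\eta_v=0$. An edge joining $v$ to $\tau v$ contributes $2\beta\cos^2\eta_v-\beta$ to the exponent in~\eqref{eq:xy}. The other edges come in mirror pairs, and each pair contributes a term $2\beta\cos(\alpha_v-\alpha_{v'})\cos(\eta_v-\eta_{v'})$. By symmetry,
\[
2\corr0b-2\corr0{\tau b}
=\big\langle(\sigma_0-\sigma_{\tau0})(\bar\sigma_b-\bar\sigma_{\tau b})\big\rangle
=4\big\langle\sin\eta_0\sin\eta_b\cos(\alpha_0-\alpha_b)\big\rangle .
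\]
After dropping the constants $-\beta$, both the exponent and the last observable are polynomials with nonnegative coefficients in the sines and cosines of the $\alpha_v$ and $\eta_v$. Every monomial in these has a nonnegative integral, because $\int\cos^p\alpha\,\sin^q\alpha\,d\alpha$ vanishes unless $p$ and $q$ are even. Expanding the exponential proves the claim.
\end{proof}

\begin{lemma}[Lieb--Rivasseau inequality~\cite{Lieb,Riv}]\label{lem:LR}
Let $H$ be a subgraph of a finite graph $G$. Split its vertices into two sets $X$ and $S$ such that every edge of $G$ with an endpoint in $X$ belongs to $H$. If $a\in X$ and $b\notin X$, then
\[
\corr ab_{G,\beta}\leq\sum_{z\in S}\corr az_{H,\beta}\corr zb_{G,\beta}.
\]
\end{lemma}

\begin{proof}
A \emph{current} $m$ places $m_{\vec e}\in\{0,1,\dots\}$ arrows on each directed edge $\vec e$. Its weight is $\mu(m)=\prod_{\vec e}(\beta/2)^{m_{\vec e}}/m_{\vec e}!$, and $\dv m$ counts outgoing minus incoming arrows. Let $Y_G(\psi)$ be the total weight of the currents on $G$ with divergence $\psi$. Expanding \eqref{eq:xy} in powers of the $\bar\sigma_v\sigma_{v'}$ gives $\corr ab_{G,\beta}=Y_G(\delta_a-\delta_b)/Y_G(0)$. Grouping pairs of currents by their sum, we find
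\[
Y_H(\psi)\,Y_G(\delta_a-\delta_b-\psi)=\sum_{m:\,\dv m=\delta_a-\delta_b}\mu(m)N_m(\psi).
\]
Here $N_m(\psi)$ is the number of subsets $A\subseteq M$ with $\dv A=\psi$, where $M$ is the set of (labelled) arrows of $m$ that lie in $H$. It is therefore enough to show that for each such $m$,
\begin{equation}\label{eq:count}
N_m(0)\leq\sum_{z\in S}N_m(\delta_a-\delta_z).
\end{equation}

Let $M^A$ be $M$ with the arrows of $A$ reversed, so that $\dv M^A=\dv M-2\dv A$. On $X$, this divergence is $\delta_a$ if $A$ is counted on the left of \eqref{eq:count}, and $-\delta_a$ if $A$ is counted on the right. A \emph{pairing} of $M^A$ matches incoming with outgoing arrows at every vertex of $X$, leaving one arrow unmatched at $a$ and none elsewhere. In both cases there are $\prod_{v\in X}\lceil\deg_M(v)/2\rceil!$ pairings, regardless of $A$.

Take $A$ counted on the left and a pairing of $M^A$. Leave $a$ along the unmatched arrow, and follow the pairing while in $X$. No arrow is repeated, since each has at most one predecessor and the first has none. The walk cannot stop in $X$, where all incoming arrows are matched. It therefore traces a trail $\gamma$ that ends at some $z\in S$. Reversing $\gamma$ replaces $A$ by the symmetric difference $A\triangle\gamma$, which has divergence $\delta_a-\delta_z$, and the same pairs form a pairing of $M^{A\triangle\gamma}$. The pairs determine $\gamma$ irrespective of orientations, so this map is injective. Dividing by the number of pairings gives \eqref{eq:count}.
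\end{proof}

\end{document}
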